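\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\EXP}{\operatorname{\textsf{\upshape E}}}
\newcommand{\PR}{\operatorname{\textsf{\upshape P}}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\ical}{\mathcal{I}}
\newcommand{\iscr}{\mathscr{I}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oP}{\overline{P}}
\newcommand{\oa}{\overline{\alpha}}
\newcommand{\di}{\mathrm{d}}
\newenvironment{pf}{\noindent{\bf Proof.}}{\mbox{}\hfill$\Box$\medskip}

\begin{document}

\title{A Short Proof of Competitive Equilibrium in
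Irreversible Capacity Investment with Heterogeneous Producers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
We give a short, self-contained proof of the theorem of Kardaras,
Pavlis and Zervos that constructs a competitive equilibrium for a
continuum of heterogeneous producers who invest irreversibly under
stochastic demand.
The original proof solves a three-dimensional singular stochastic
control problem.
We use instead a bounded martingale to show that the expected cost of
buying capacity is at least that of renting it at a rate proportional
to the ratio of the demand factor to its running maximum.
The two costs agree when all purchases take place at record levels of
demand.
Each producer's problem is thereby reduced to maximising a concave
function of one real variable.
We obtain all of the theorem's conclusions under its original
assumptions.
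\end{abstract}

\section{Introduction}

We consider the market for a non-durable good that was introduced by
Kardaras, Pavlis and Zervos~\cite{KPZ25} (see also Pavlis~\cite{P25}).
Demand is driven by a geometric Brownian motion $X$.
Supply comes from a continuum of price takers, who can expand their
capacity but never reduce it, and who differ in their technologies,
costs, initial sizes and discount rates.
The main result of \cite{KPZ25} is an explicit equilibrium in which
every producer's capacity is a truncated power of the running maximum
of the price.

The proof in \cite{KPZ25}, which is the only one that we know of,
treats a producer's capacity, the process $X$ and its running maximum
$\oX$ as the state of a singular control problem.
It constructs a solution to the Hamilton-Jacobi-Bellman (HJB) equation
on three regions separated by two surfaces, establishes its
smoothness, positivity and growth, and concludes with a verification
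theorem.

Irreversible investment under perfect competition has a long history.
Leahy~\cite{L93} discovered that a competitive firm may time its
investment as if its rivals were never to invest again (see also Dixit
and Pindyck~\cite[Chapter~8]{DP94}).
Baldursson and Karatzas~\cite{BK97} gave a probabilistic treatment of
this principle, based on a social planner's problem and on the
connection between monotone control and optimal stopping (see Karatzas
and Shreve~\cite{KS84}).
Recently, Pavlis~\cite{P26} combined this connection with a pointwise
maximisation over investment boundaries to design subsidies for
monopolists.

An established alternative to dynamic programming relies on concavity
and first-order conditions.
It was developed by Bertola~\cite{B98}, Bank and Riedel~\cite{BR01},
Riedel and Su~\cite{RS11}, Steg~\cite{S12}, Ferrari~\cite{F15}, and
Ferrari and Salminen~\cite{FS16}, among others.
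The optimal control is typically obtained from the representation
theorem of Bank and El~Karoui~\cite{BEK04}, a mean-field version of
which is due to He, Tan and Zou~\cite{HTZ23}.
In deterministic models, the replacement of a purchase price by a
rent, or user cost, goes back to Jorgenson~\cite{J63} and
Arrow~\cite{A68}.

Our proof combines the user cost idea with Leahy's valuation of capital
under a reflected price.
Write $Z = X / \oX$.
For each producer, there is a constant $\theta$ such that every
increasing capacity process $C$ starting from $c$ satisfies
\[
\EXP \biggl[ \int_{[0,\infty[} e^{-rt} \, \di C(t) \biggr]
\geq \EXP \biggl[ \int_0^\infty e^{-rt} \, \theta Z_t
\bigl( C(t) - c \bigr) \, \di t \biggr] ,
\]
with equality if $C$ grows only when $Z = 1$.
The candidate price $P$ yields the profit rate
$C^\alpha P^{1+\beta} = Z C^\alpha \oP^{1+\beta}$.
Thus, profit and rent contain the {\em same\/} factor $Z$, and the best
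capacity to rent at any given time depends on the running maximum
$\oP$ alone.
This capacity is increasing and grows only when $Z = 1$, so it is also
the best capacity to buy.

This argument takes the place of Sections~7--9 of \cite{KPZ25}.
It involves no HJB equation, free boundary or transversality condition,
and it needs neither a representation theorem nor a planner's problem.
A one-sided bound takes the place of the asymptotic analysis in
\cite[Section~6]{KPZ25}.
We keep the inversion by which \cite{KPZ25} solves the market-clearing
equation, and we include its proof.
The only probabilistic tools that we use are It\^{o}'s formula,
optional sampling and the maximal inequality for positive martingales.

\section{Producers' objectives and market clearing}
\label{sec:model}

This section and the next one recall the setting of \cite{KPZ25}.
Let $W$ be a standard $(\fcal_t)$-Brownian motion on a filtered
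probability space $\bigl( \Omega, \fcal, (\fcal_t), \PR \bigr)$, and
let
\begin{equation}
\di X_t = \mu X_t \, \di t + \sigma X_t \, \di W_t , \label{dX}
\end{equation}
where $X_0 > 0$, $\mu \in \bbr$ and $\sigma > 0$ are constants.
The producers form a non-atomic $\sigma$-finite measure space
$(I, \ical, \iota)$ with $\iota (I) > 0$.
Producer $i$ has initial capacity $c_i$, expansion cost $k_i$, discount
rate $r_i$ and technology parameters $\alpha_i$ and $\lambda_i$.
The constants $\beta > 0$ and $\gamma \in \mbox{} ]0,1[$ are common to
all.
Throughout, ``increasing'' and ``decreasing'' have their weak meaning,
and $\overline{Y}_t = \sup_{0 \leq s \leq t} Y_s$ for any process $Y$.

Once output has been optimised, a producer who faces the price process
$P$ and follows the capacity process $C_i$ has the objective
\begin{equation}
J_i (C_i \mid P) = \EXP \biggl[ \int_0^\infty e^{-r_i t}
C_i^{\alpha_i} (t) P_t^{1+\beta} \, \di t
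- k_i \int_{[0,\infty[} e^{-r_i t} \, \di C_i (t) \biggr] . \label{J}
\end{equation}
The producer's output rate is
$(1+\beta) \lambda_i C_i^{\alpha_i} P^\beta$, while demand is
$X^{1/\gamma} P^{-\delta}$, where $\gamma = (1+\beta) / (\delta+\beta)$.
The market therefore clears when
\begin{equation}
P_t^{1+\beta} = X_t \biggl( (1+\beta) \int_I \lambda_i
C_i^{\alpha_i} (t) \, \iota (\di i) \biggr)^{-\gamma}
\quad \text{for all } t \geq 0 . \label{clear}
\end{equation}

\begin{ass} \label{A1} {\rm
The parameters $c_i$, $\alpha_i$, $\lambda_i$, $k_i$ and $r_i$ are
strictly positive and depend measurably on $i$, and
$\kappa_0 := (1+\beta) \int_I \lambda_i c_i^{\alpha_i} \, \iota (\di i)
< \infty$.
} \end{ass}

\section{Admissible strategies and competitive equilibrium}
\label{sec:equil}

Let $\oa$ be the $\iota$-essential supremum of $i \mapsto \alpha_i$,
and let $n_i$ be the positive root of
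\begin{equation}
\tfrac{1}{2} \sigma^2 n (n-1) + \mu n - r_i = 0 . \label{root}
\end{equation}

\begin{ass} \label{A2} {\rm
For every $i \in I$,
\begin{equation}
\alpha_i < 1 \quad \text{and} \quad
\frac{(n_i - 1) (1-\alpha_i)}{\alpha_i} >
\frac{1-\oa}{1 - \oa + \oa \gamma} . \label{gap}
\end{equation}
For every $q > 0$,
\begin{equation}
\int_I \lambda_i \biggl( q \frac{\alpha_i (n_i - 1)}
{(r_i - \mu) n_i k_i} \biggr)^{\alpha_i / (1-\alpha_i)}
\iota (\di i) < \infty . \label{integr}
\end{equation}
} \end{ass}

\noindent
Condition (\ref{gap}) forces $n_i > 1$, hence $r_i > \mu$, so that
\begin{equation}
\theta_i := \frac{(r_i - \mu) n_i}{n_i - 1} > 0 . \label{theta}
\end{equation}

\begin{de} \label{de:adm} {\rm
The set $\acal_i$ contains the adapted, increasing, c\`{a}dl\`{a}g
processes $C_i$ with $C_i (0-) = c_i$ and
\begin{equation}
\EXP \biggl[ \int_0^\infty e^{-r_i t} C_i^{\alpha_i} (t) X_t \, \di t
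\biggr] < \infty . \label{adm}
\end{equation}
A family $\{ C_i , \ i \in I \}$ is admissible if $C_i \in \acal_i$ for
every $i$ and the map $((\omega, t), i) \mapsto C_i (\omega, t)$ is
measurable for the product of the progressive $\sigma$-algebra
with~$\ical$.
} \end{de}

\begin{de} \label{de:equil} {\rm
A continuous adapted process $P$ and an admissible family
$\{ C_i^\star , \ i \in I \}$ form a competitive production equilibrium
if they satisfy (\ref{clear}) and, for every $i \in I$, the process
$C_i^\star$ maximises $J_i (\cdot \mid P)$ over $\acal_i$.
} \end{de}

\section{The main result: an explicit Markovian equilibrium}
\label{sec:mr}

Given a jointly measurable family
$\mathbb{X} = \{ \mathcal{X}_i , \ i \in I \}$ of non-negative
functions on $\bbr_+ = [0,\infty[$, write
\[
\iscr [\mathbb{X}] (z) = \biggl( (1+\beta) \int_I \lambda_i
\bigl( c_i \vee \mathcal{X}_i (z) \bigr)^{\alpha_i} \, \iota (\di i)
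\biggr)^{-\gamma} .
\]
Define $\bPsi^\star = \{ \Psi_i^\star , \ i \in I \}$, $\psi$ and $h$
by
\begin{equation}
\Psi_i^\star (p) = \biggl( \frac{\alpha_i \, p^{1+\beta}}
{\theta_i k_i} \biggr)^{1/(1-\alpha_i)} , \quad
\psi = \iscr [\bPsi^\star] \quad \text{and} \quad
h(p) = \frac{p^{1+\beta}}{\psi (p)} . \label{Psi}
\end{equation}
By Assumption~\ref{A1}, (\ref{integr}) and dominated convergence,
$\psi$ is a continuous decreasing function from $\bbr_+$ into
$]0, \kappa_0^{-\gamma}]$.
Hence $h$ is a continuous, strictly increasing bijection of $\bbr_+$.
Let $g$ be its inverse and put $\varphi = \psi \circ g$.
The identity $h(g(x)) = x$ then reads
\begin{equation}
g^{1+\beta} (x) = x \varphi (x) . \label{g-phi}
\end{equation}
Finally, define $\bPhi^\star = \{ \Phi_i^\star , \ i \in I \}$
by\footnote{This is the definition given in Theorem~5.2 and in step~5
of Section~10 of \cite{KPZ25}. The exponent is misprinted in the
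closed form display that precedes Theorem~4.2 there.}
\begin{equation}
\Phi_i^\star (x) = \Psi_i^\star \Bigl( \bigl( x \varphi (x)
\bigr)^{1/(1+\beta)} \Bigr) = \Psi_i^\star \bigl( g(x) \bigr) ,
\quad \text{so that} \quad \iscr [\bPhi^\star] = \psi \circ g
= \varphi . \label{Phi}
\end{equation}

The following result is \cite[Theorem~4.2]{KPZ25}.
Its proof is completed in Section~\ref{sec:proof}.

\begin{thm} \label{thm:main}
Under Assumptions~\ref{A1} and~\ref{A2}, the following statements are
true.
\smallskip

\noindent {\rm (I)}
The equation
\begin{equation}
P^{1+\beta} = X \psi (\oP) \label{P-eqn}
\end{equation}
has a unique strictly positive solution $P^\star$.
This process and the strategies
\begin{equation}
C_i^\star (t) = c_i \vee \Psi_i^\star \bigl( \oP_t^\star \bigr) ,
\quad t \geq 0 , \ i \in I , \label{Cstar}
\end{equation}
form a competitive production equilibrium.
Equivalently,
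\begin{equation}
P_t^\star = \bigl( X_t \varphi (\oX_t) \bigr)^{1/(1+\beta)}
\quad \text{and} \quad
C_i^\star (t) = c_i \vee \Phi_i^\star (\oX_t) . \label{closed}
\end{equation}

\noindent {\rm (II)}
Each of $\psi = \iscr [\bPsi^\star]$ and
$\varphi = \iscr [\bPhi^\star]$ is a difference of two convex functions
on $\bbr_+$.
\smallskip

\noindent {\rm (III)}
The price starts from
$P_0^\star = \bigl( X_0 \varphi (X_0) \bigr)^{1/(1+\beta)}$ and
satisfies
\begin{align*}
(1+\beta) \, \di \ln P_t^\star
& = \bigl( \mu - \tfrac{1}{2} \sigma^2 \bigr) \, \di t
+ \frac{\psi_-' (\oP_t^\star)}{\psi (\oP_t^\star)} \, \di \oP_t^\star
+ \sigma \, \di W_t \\
& = \bigl( \mu - \tfrac{1}{2} \sigma^2 \bigr) \, \di t
+ \frac{\varphi_-' (\oX_t)}{\varphi (\oX_t)} \, \di \oX_t
+ \sigma \, \di W_t ,
\end{align*}
where $\psi_-'$ and $\varphi_-'$ are left-hand derivatives.
\end{thm}

\section{The solution to equation (\ref{P-eqn})}
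\label{sec:price}

From now on, Assumptions~\ref{A1} and~\ref{A2} are in force and
\[
Z = X / \oX .
\]
This process is continuous, takes values in $]0,1]$ and starts from~1.
The process $\oX$ is constant on each component of the open set
$\{ t \mid Z_t < 1 \}$.

\begin{lem} \label{lem:price}
The process $P^\star$ in (\ref{closed}) is the unique strictly positive
solution to (\ref{P-eqn}).
Moreover,
\begin{equation}
\oP^\star = g(\oX) \quad \text{and} \quad
(P^\star)^{1+\beta} = Z \, (\oP^\star)^{1+\beta} . \label{factor}
\end{equation}
\end{lem}
\begin{pf}
By (\ref{g-phi}), $P^\star = Z^{1/(1+\beta)} g(\oX)$.
Thus, $P_s^\star \leq g(\oX_t)$ for $s \leq t$, with equality at any
$s \leq t$ such that $X_s = \oX_t$.
This proves (\ref{factor}).
In particular, $\psi (\oP^\star) = \varphi (\oX)$, so $P^\star$ solves
(\ref{P-eqn}).

Conversely, if $P$ is a strictly positive solution, then
$X = P^{1+\beta} / \psi (\oP)$.
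Since $P \leq \oP$ and $\psi$ is decreasing, this gives
$h(P) \leq X \leq h(\oP)$.
Taking running suprema, we obtain $h(\oP) = \oX$.
Therefore, $P^{1+\beta} = X \psi (g(\oX)) = X \varphi (\oX)$.
\end{pf}

The next lemma is needed only for parts (II) and (III) of the theorem.

\begin{lem} \label{lem:dc}
Each of $\psi$ and $\varphi$ is a difference of two continuous convex
functions on $\bbr_+$.
\end{lem}
\begin{pf}
The logarithm of $(c_i \vee \Psi_i^\star (e^v))^{\alpha_i}$ is the
maximum of two affine functions of $v \in \bbr$.
Integrals of log-convex functions are log-convex by H\"{o}lder's
inequality, so $\ln \psi (e^v)$ is concave.
It follows that the increasing bijection
$\ln h(e^v) = (1+\beta) v - \ln \psi (e^v)$ is convex.
Its inverse $\ln g(e^v)$ is therefore concave and, by (\ref{g-phi}), so
is $\ln \varphi (e^v) = (1+\beta) \ln g(e^v) - v$.

Let $\chi$ be $\psi$ or $\varphi$.
Since $\ln \chi (e^v)$ is concave and decreasing, $\chi$ is locally
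Lipschitz on $]0,\infty[$ and $\chi_-' (z) = - \zeta (z) \chi (z) / z$
for some increasing function $\zeta \geq 0$.
Put $F(z) = \chi (0) \, z \int_1^z \zeta (s) s^{-2} \, \di s$.
As $\chi (z) / z$ is continuous and decreasing, the product rule gives,
in the sense of measures on $]0,\infty[$,
\[
\di F_-' (z) = \frac{\chi (0)}{z} \, \di \zeta (z) \geq 0
\quad \text{and} \quad
\di \chi_-' (z) \geq - \frac{\chi (z)}{z} \, \di \zeta (z)
\geq - \di F_-' (z) .
\]
Thus, $F$ and $F + \chi$ are convex on $]0,\infty[$.
Both are bounded near 0 because $|F| \leq \chi (0) \zeta (1)$ on
$]0,1]$.
They therefore extend to continuous convex functions on $\bbr_+$, whose
difference is $\chi$.
\end{pf}

\section{A growth estimate and admissibility}
\label{sec:adm}

\begin{lem} \label{lem:adm}
The family $\{ C_i^\star , \ i \in I \}$ in (\ref{Cstar}) is
admissible.
\end{lem}
\begin{pf}
The process $\oP^\star$ is continuous, adapted and increasing.
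The map $(p,i) \mapsto c_i \vee \Psi_i^\star (p)$ is jointly
measurable, and it is continuous and increasing in $p$.
Hence, only (\ref{adm}) requires proof.

Fix $i \in I$.
By (\ref{gap}), we can choose $a \in \mbox{} ]0, \oa[$ so close to
$\oa$ that
\[
\ell := 1 + \frac{\rho \alpha_i}{1-\alpha_i} < n_i ,
\quad \text{where } \rho := \frac{1-a}{1 - a + a \gamma} .
\]
The set $I_a = \{ j \in I \mid \alpha_j > a \}$ has positive measure.
Keeping only these producers in the integral that defines $\psi$, we
see that, for $p \geq 1$,
\[
\psi^{-1/\gamma} (p) \geq \eta \, p^{(1+\beta) a / (1-a)} ,
\quad \text{where } \eta := (1+\beta) \int_{I_a} \lambda_j
\Psi_j^\star (1)^{\alpha_j} \, \iota (\di j) \in \mbox{} ]0,\infty[ .
\]
In other words, $h(p) \geq \eta^\gamma p^{(1+\beta) / \rho}$ for
$p \geq 1$, whence
$g^{1+\beta} (x) \leq 1 \vee (\eta^{-\gamma} x)^\rho$ for all $x$.
Since $\oP^\star = g(\oX)$ and $\oX \geq X_0 > 0$, there is a constant
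$K$ such that $C_i^\star (t)^{\alpha_i} X_t \leq K \oX_t^\ell$ for all
$t \geq 0$.

By (\ref{root}), $e^{-r_i t} X_t^{n_i}$ is a positive martingale.
Its supremum $N$ over $t \geq 0$ satisfies
$\PR (N > y) \leq X_0^{n_i} / y$, so $\EXP [N^{\ell / n_i}] < \infty$.
Moreover, $\oX_t^{n_i} \leq e^{r_i t} N$.
Consequently,
\[
e^{-r_i t} C_i^\star (t)^{\alpha_i} X_t \leq
K e^{-r_i (1 - \ell / n_i) t} N^{\ell / n_i} ,
\]
and (\ref{adm}) follows.
\end{pf}

\section{The solution to a producer's control problem}
\label{sec:sol}

In this section, we fix $i \in I$ and drop the index from $c_i$,
$\alpha_i$, $k_i$, $r_i$, $n_i$ and $\theta_i$.
We first compare buying with renting.
Prices play no role in this comparison.

\begin{lem} \label{lem:rent}
Every adapted, increasing, c\`{a}dl\`{a}g process $C$ with $C(0-) = c$
satisfies
\begin{equation}
\EXP \biggl[ \int_0^\infty e^{-rt} \, \theta Z_t \bigl( C(t) - c \bigr)
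\, \di t \biggr] \leq
\EXP \biggl[ \int_{[0,\infty[} e^{-rt} \, \di C(t) \biggr] ,
\label{rent}
\end{equation}
where the value $\infty$ is allowed.
Equality holds if the measure $\di C$ is carried by
$\{ t \geq 0 \mid Z_t = 1 \}$.
\end{lem}
\begin{pf}
The function $u(z) = (nz - z^n) / (n-1)$ increases from 0 to 1 on
$[0,1]$.
By (\ref{root}) and (\ref{theta}), it satisfies
\[
\tfrac{1}{2} \sigma^2 z^2 u'' (z) + \mu z u' (z) - r u(z) = - \theta z
\quad \text{and} \quad u' (1) = 0 .
\]
We have
$\di Z_t = Z_t (\mu \, \di t + \sigma \, \di W_t - \di \oX_t / \oX_t)$,
and $u' (Z_t) \, \di \oX_t = 0$ because $\di \oX$ is carried by
$\{ Z = 1 \}$.
It\^{o}'s formula thus shows that
\[
M_t = e^{-rt} u(Z_t) + \int_0^t e^{-rs} \, \theta Z_s \, \di s
\]
is a continuous local martingale.
It is bounded, so $\EXP [M_\infty] = \EXP [M_\tau]$ for every stopping
time $\tau$, that is,
\begin{equation}
\EXP \biggl[ \int_\tau^\infty e^{-rt} \, \theta Z_t \, \di t \biggr]
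= \EXP \bigl[ e^{-r\tau} u(Z_\tau) {\bf 1}_{\{ \tau < \infty \}} \bigr]
. \label{unit}
\end{equation}

For $y > c$, let $\tau_y = \inf \{ t \geq 0 \mid C(t) \geq y \}$.
Then $\{ \tau_y \leq t \} = \{ C(t) \geq y \}$.
Hence $\tau_y$ is a stopping time and the set
$\{ y > c \mid \tau_y \leq t \}$ has length $C(t) - c$.
In particular, the measure $\di C$ on $[0,\infty[$ is the image of
Lebesgue measure under $y \mapsto \tau_y$.
Taking $\tau = \tau_y$ in (\ref{unit}), integrating over $y > c$ and
using Tonelli's theorem, we obtain
\[
\EXP \biggl[ \int_0^\infty e^{-rt} \, \theta Z_t \bigl( C(t) - c \bigr)
\, \di t \biggr] =
\EXP \biggl[ \int_{[0,\infty[} e^{-rt} u(Z_t) \, \di C(t) \biggr] .
\]
Both claims follow because $u(Z) \leq u(1) = 1$.
\end{pf}

\begin{thm} \label{thm:opt}
The process $C_i^\star$ maximises $J_i (\cdot \mid P^\star)$ over
$\acal_i$.
\end{thm}
\begin{pf}
For $p > 0$, the function
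\[
H(y,p) = y^\alpha p^{1+\beta} - \theta k (y - c)
\]
is concave in $y > 0$, and its derivative in $y$ vanishes at
$y = \Psi_i^\star (p)$.
Its maximum over $y \geq c$ is therefore attained at
$c \vee \Psi_i^\star (p)$.

Let $C \in \acal_i$.
The first integral in (\ref{J}) has finite expectation, by (\ref{adm})
and the bound $(P^\star)^{1+\beta} \leq \kappa_0^{-\gamma} X$.
The same is true for $C_i^\star$, by Lemma~\ref{lem:adm}.
All of the expectations below are thus well defined in
$[-\infty, \infty[$.
Using (\ref{factor}) and (\ref{rent}), and then maximising pointwise,
we obtain
\begin{align*}
J_i (C \mid P^\star)
& \leq \EXP \biggl[ \int_0^\infty e^{-rt} Z_t \,
H \bigl( C(t), \oP_t^\star \bigr) \, \di t \biggr] \\
& \leq \EXP \biggl[ \int_0^\infty e^{-rt} Z_t \,
H \bigl( C_i^\star (t), \oP_t^\star \bigr) \, \di t \biggr]
= J_i (C_i^\star \mid P^\star) .
\end{align*}
The last step is the equality case of Lemma~\ref{lem:rent}.
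It applies because $C_i^\star = c \vee \Psi_i^\star (g(\oX))$ is
constant on each component of $\{ t \mid Z_t < 1 \}$, and its only
possible jump is at time 0, when $Z_0 = 1$.
\end{pf}

\begin{rem} {\rm
Up to scaling, $u$ is the classical value of a unit of capital when the
price is a geometric Brownian motion reflected at an entry threshold
(see \cite{L93} and \cite[Chapter~8]{DP94}).
The times $\tau_y$ are the usual link between monotone control and
stopping, as in \cite{BK97}.
In the present model, the price has no fixed ceiling, and it is the
factorisation (\ref{factor}) that makes the classical computation
applicable.
The proof of Theorem~\ref{thm:opt} is unchanged for a price
$Z^{1/(1+\beta)} f(\oX)$, with any continuous increasing $f > 0$, as
long as the strategies being compared have finite expected operating
profits.
This explains why the optimal rule $\Psi_i^\star$ does not depend on
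the rules of the other producers, as was observed in
\cite[Remark~4.3]{KPZ25}.
} \end{rem}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Lemma~\ref{lem:price} provides the unique strictly positive solution
$P^\star$ to (\ref{P-eqn}), which is continuous and adapted.
The two expressions for $C_i^\star$ in (\ref{Cstar}) and (\ref{closed})
agree by (\ref{Phi}) and (\ref{factor}).
For these strategies, the market-clearing condition (\ref{clear}) is
exactly (\ref{P-eqn}).
They are admissible by Lemma~\ref{lem:adm} and optimal for every
$i \in I$ by Theorem~\ref{thm:opt}.
This proves~(I), while (II) is Lemma~\ref{lem:dc}.

For (III), let $(\chi, A)$ be either $(\psi, \oP^\star)$ or
$(\varphi, \oX)$.
By (\ref{dX}), (\ref{P-eqn}) and (\ref{closed}),
\[
(1+\beta) \ln P_t^\star = \ln X_0
+ \bigl( \mu - \tfrac{1}{2} \sigma^2 \bigr) t + \sigma W_t
+ \ln \chi (A_t) .
\]
By Lemma~\ref{lem:dc}, $\ln \chi$ is locally Lipschitz on $]0,\infty[$.
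Since $A$ is strictly positive, continuous and increasing, the
substitution $z = A_s$ yields
\[
\ln \chi (A_t) - \ln \chi (A_0)
= \int_{A_0}^{A_t} \frac{\chi_-' (z)}{\chi (z)} \, \di z
= \int_0^t \frac{\chi_-' (A_s)}{\chi (A_s)} \, \di A_s .
\]
These two displays give both forms of the dynamics.
The initial condition is (\ref{closed}) at $t = 0$.
\mbox{}\hfill$\Box$

\end{document}
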